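# Feedback in Qualitative Mechanism Independence: Complexity and Identifiability

Claude

*Autonomous unpublished manuscript*

## Abstract

A joint distribution is *QIM-compatible* with a directed graph if it solves some system of structural equations along that graph with independent noise. We prove a dichotomy for all directed graphs. Either the compatible distributions are exactly those of a Bayesian network, or deciding compatibility with that one fixed graph is complete for the existential theory of the reals. A simple graphical test tells which case holds. The 3-cycle, like every cyclic graph without 2-cycles, is hard.

The same construction shows that feedback is identifiable. If no vertex has all the others as parents, the class of compatible distributions determines the parents of every vertex on or downstream of a cycle. This gives a complete criterion for the equivalence of such graphs. In particular, the two orientations of the 3-cycle are not equivalent. These results answer two questions of Richardson, Peters, and Halpern.

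## 1 Introduction

Two facts underlie causal discovery with Bayesian networks. We can tell whether a distribution fits a graph, by checking conditional independencies. We can also tell whether two graphs fit the same distributions, by comparing their skeletons and v-structures [19]. This paper asks what becomes of these facts in the presence of feedback.

Richardson, Peters, and Halpern [16] give a definition of "fits" that needs no acyclicity. A distribution is *QIM-compatible* with a graph if each variable can be written as a function of its parents and its own independent noise. Equivalently, it is the law of a solution of a structural causal model along that graph, in the sense of Bongers et al. [4]. They show that the definition recovers Bayesian networks, and that it implies an entropy inequality for every structure. They single out two open problems. The first, which they suggest is the most important, is to compute whether a distribution is compatible with a structure. The second is to understand compatibility with cycles, starting with whether the direction of a 3-cycle matters.

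We solve the first problem for every fixed directed graph (Theorem 2). A graph either describes a Bayesian network in disguise, or has an $\exists\mathbb R$-complete compatibility problem. In the second case, testing a fully observed table of probabilities is as hard as solving an arbitrary system of real polynomial equations. Completeness for $\exists\mathbb R$ and related classes is known for the satisfiability of probabilistic and causal *formulas* [3, 13], where the input can itself contain arithmetic. Here the input is only a distribution, and the graph can have three vertices.

For the second problem, we show that direction matters, and that much more is true (Theorem 7). Provided each vertex has at least one non-parent, every edge into the part of a graph affected by feedback is determined by the compatible distributions.

Earlier work on cyclic models does not suggest this. One line studies separation criteria, under unique solvability [9, 14, 15] or under a rule that fixes one distribution for each model [8], together with the resulting Markov equivalence [6, 17]. The 3-cycle has no separations, so these criteria cannot orient it. Another line characterizes distributional equivalence for linear models [7, 10, 12], and there reversing an isolated cycle yields an equivalent graph.

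Both of our results come from one construction (Theorem 6). It uses a distribution to constrain how a mechanism responds jointly to different inputs, even though only one input is ever observed at a time. Proofs are in Appendix A.

## 2 QIM-Compatibility with a Directed Graph

Observed variables take finitely many values. Graphs have no self-loops, but may have 2-cycles.

**Definition 1** ([16]). A *hypergraph* $\mathcal A$ is a finite collection of hyperarcs $a:S_a\to T_a$ between sets of variables. A distribution $\mu$ is *(QIM-)compatible* with $\mathcal A$ if some probability space carries variables $X\sim\mu$ and mutually independent noise variables $(U_a)_{a\in\mathcal A}$ such that, for some functions $f_a$,
$$T_a=f_a(S_a,U_a)\quad\text{almost surely, for all }a.$$
These data form a *witness*. A directed graph $G$ on $V$ stands for the hypergraph with one hyperarc $X_{\mathrm{Pa}(v)}\to X_v$ for each $v\in V$. We write $\mathcal C(G)$ for the class of distributions compatible with $G$, over all finite ranges. □

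The noise may be taken finite, by replacing $U_a$ with the response function $f_a(\cdot,U_a)$ [2]. Adding edges to $G$ can only enlarge $\mathcal C(G)$. If the variables outside $W\subseteq V$ are constant, compatibility with $G$ is the same as compatibility with the induced subgraph $G[W]$. We use two results of [16].

- **Fact A** [16, Theorem 1]. If $G$ is a dag, then $\mathcal C(G)$ consists of the distributions that satisfy the independencies of the Bayesian network $G$.
- **Fact B** [16, Theorem 7]. If $\mu\in\mathcal C(G)$, then $\sum_v \mathrm H(X_v\mid X_{\mathrm{Pa}(v)})\le \mathrm H(X)$.

Our theorems are stated in terms of two dual sets of vertices. A *non-parent* of $v$ is a vertex other than $v$ that is not a parent of $v$.

**Definition 2.** Let $\mathrm{Fed}(G)$ be the largest set of vertices each of which has a parent in the set. Let $\mathrm{Blind}(G)$ be the largest set of vertices each of which has a non-parent in the set. Their members are called *fed* and *blind*. The graph is *tame* if no vertex is both. □

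Both sets exist, since the defining properties are closed under unions. The fed vertices are those on or downstream of a cycle. The blind vertices are those left after repeatedly deleting a vertex that has all other remaining vertices as parents.

Intuitively, fed vertices can share a variable for free, since each can copy it from a parent. Blind vertices cannot check a parity constraint, since each misses one of its terms.

**Example 1.** A dag has no fed vertex, and the lone 2-cycle has no blind vertex, so both are tame. In $u\to w\rightleftarrows v$, the vertex $v$ is both fed and blind. If $G$ has no 2-cycles, every vertex on a cycle is fed and blind, because its successor on the cycle is a non-parent. △

Our basic tool is a way to determine the probabilities in an unknown witness. For an outcome $x$, let $E_a(x)$ be the event $f_a(x[S_a],U_a)=x[T_a]$. It depends only on $U_a$.

**Lemma 1 (pinning).** *Fix a witness for $\mu$.*

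*(a) Suppose a distribution $\nu$ satisfies $\mu(x)=\prod_a\nu(x[T_a]\mid x[S_a])$ for all $x\in\operatorname{supp}\nu$. Then $\Pr(E_a(x))=\nu(x[T_a]\mid x[S_a])$ whenever $\nu(x[S_a])>0$.*

*(b) For all $x$ and $a$, almost surely,*
$$\Pr(X=x\mid U_a)\le \mathbb 1_{E_a(x)}\prod_{a'\ne a}\Pr(E_{a'}(x)).$$
*Equality holds if $\mu(x)=\prod_{a'}\Pr(E_{a'}(x))$.*

Related rigidity arguments appear in the study of network nonlocality [20]. The lemma already suffices to orient the 3-cycle.

**Example 2.** Let $X=(\tau,i)$, $Y=(\tau,j,b)$, and $Z=(\tau,k,h)$, where $i,j,k\in\mathbb Z_3$, $\tau\in\{1,2\}\subset\mathbb Z_3$, and $b,h$ are bits. Let $\mu$ be uniform on the following 108 outcomes:

- the 72 with $i+j+k=\tau$;
- the 32 with $i+j+k=0$, $(i,j,k)\neq(0,0,0)$, and $\tau=1+h$;
- the 4 with $i=j=k=0$ and either $(\tau,b)=(1,0)$ or $(\tau,b)=(2,h)$.

This distribution is compatible with $Z\to Y\to X\to Z$. Take $U_X=i$, $U_Z=(k,h)$, and $U_Y=(j,b')$, where $b'=b$ if $\tau=1$ and $b'=b\oplus h\oplus1$ if $\tau=2$. The outcomes correspond bijectively to the $3\cdot6\cdot6$ joint noise values, so the noise variables are independent. Each variable copies $\tau$ from its parent, and $Y$ can recover $b$ because it sees $h$.

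It is not compatible with $X\to Y\to Z\to X$. Let $\nu$ be uniform on the first 72 outcomes. Its conditionals along this cycle are $\frac16,\frac16,\frac13$, with product $\frac1{108}$. By Lemma 1, in any witness $f_Y$ preserves $\tau$. Moreover, given $U_Y$, each of the 108 outcomes $(x,y,z)$ has probability $\frac1{18}$ if $y=f_Y(x,U_Y)$, and probability $0$ otherwise. So exactly 18 outcomes must satisfy this equation.

There are six values of $x$. Every pair $(x,y)$ with a common $\tau$ extends to exactly three outcomes, with one exception: $x=(1,0)$ and $y=(1,0,b)$ extend to four outcomes if $b=0$, and to two if $b=1$. So with probability $\frac16$ the count is 19, a contradiction. △

## 3 QIM-Compatibility and Complexity

The *compatibility problem* for a fixed structure takes as input a table of rational probabilities, with the ranges of the variables part of the input. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. It lies between NP and PSPACE [5].

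**Theorem 2 (dichotomy).** *Let $G$ be a directed graph, and let $B=\mathrm{Blind}(G)$.*

*(a) If $G$ is tame, then $G[B]$ is a dag, and $\mu\in\mathcal C(G)$ iff the marginal of $\mu$ on $B$ satisfies the independencies of $G[B]$. In this case $\mathcal C(G)$ is the class of some dag on $V$, and the compatibility problem is in P.*

*(b) If $G$ is not tame, then $\mathcal C(G)$ is not the class of any dag, and the compatibility problem for $G$ is $\exists\mathbb R$-complete.*

So, unless $\mathrm P=\exists\mathbb R$, no efficient exact test covers any directed graph beyond those that conditional independence already covers. The upper bound holds for all hypergraphs, so the worst case among fixed hypergraphs is already attained by the 3-cycle.

**Proposition 3.** *For every fixed hypergraph on the observed variables, the compatibility problem is in $\exists\mathbb R$.*

The reduction also shows that an exact search for witnesses cannot be confined to rational numbers.

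**Corollary 4.** *If $G$ is not tame, some rational $\mu\in\mathcal C(G)$ has no witness with finite noise and rational probabilities.*

### 3.1 Event Systems

Hardness is proved through an intermediate problem, in which independent players must arrange events so as to meet joint demands.

**Definition 3.** An *event system* $\Sigma$ on a finite set $B$ of players consists of:

- for each $v\in B$, a finite set $\mathcal E_v$ of *names*, and a set of *conflicts*, which are pairs of distinct names in $\mathcal E_v$;
- a rational lower bound $\ell(e)\in(0,\frac12)$ for each name $e$;
- a rational distribution $m$ on the set $\mathcal T=\prod_v(\mathcal E_v\cup\{\top\})$ of *types*.

A *realization* consists of independent random elements $(\omega_v)$, an event $[e]$ determined by $\omega_v$ for each $e\in\mathcal E_v$, and a random type $\tau\sim m$, all on one probability space. Let $[\top]$ be the sure event. We require that $\Pr[e]\ge\ell(e)$ for all $e$ and that, almost surely, no two conflicting events both occur and $[\tau_v]$ occurs for every $v$.

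The realization is *exact* if $\Pr[e]=\ell(e)$ for all $e$. A player is *active* if $\mathcal E_v\neq\emptyset$. □

The problem ETR-INV asks whether a system of equations of the forms $x=1$, $x+y=z$, and $xy=1$ has a solution with all variables in $[\frac12,2]$. It is $\exists\mathbb R$-complete [1].

**Proposition 5.** *From an instance $\Phi$ of ETR-INV, one can compute in polynomial time a two-player event system $\Sigma_\Phi$ that is realizable iff $\Phi$ has a solution. Its lower bounds are at least inverse polynomial in the size of $\Phi$.*

### 3.2 Simulating an Event System

**Theorem 6 (simulation).** *Fix a set $B$ and a map $\sigma:B\to B$ with no fixed point. From an event system $\Sigma$ on $B$, one can compute in polynomial time a rational distribution $\mu_\Sigma$ of variables $\tau$ and $(s_v)_{v\in B}$ with the following properties.*

*(a) If $\Sigma$ has an exact realization, then $\mu_\Sigma$ is compatible with the hypergraph consisting of $\tau\to s_v$ for active $v$ and $\emptyset\to s_v$ for inactive $v$.*

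*(b) If $\mu_\Sigma$ is compatible with the hypergraph consisting of $(\tau,s_{B\setminus\{v,\sigma(v)\}})\to s_v$ for all $v$, then $\Sigma$ has an exact realization.*

*(c) Suppose $v$ is the only active player and $m$ is concentrated on $(\top,\dots,\top)$. Then, whether or not $\Sigma$ is realizable, $\mu_\Sigma$ is compatible with the hypergraph consisting of $(\tau,s_{\sigma(v)})\to s_v$ and $\emptyset\to s_w$ for $w\ne v$.*

The gap between (a) and (b) is what lets one construction serve so many graphs. In (a) the mechanisms see almost nothing, while in (b) each misses only one other variable.

The proof extends Example 2. A parity constraint pins the probabilities of all responses. The counting argument of the example then gives one linear equation for each player. We give the outcomes widely separated weights, as in the classical reduction to subset sum [11], so that this equation splits into many. Each of these enforces a test on player $v$. The test is selected by $s_{\sigma(v)}$, which $v$ cannot see, so $v$ must pass all its tests at once.

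## 4 QIM-Compatibility and Identifiability

Parts (b) and (c) of Theorem 6 differ in whether $v$ sees $\sigma(v)$. An unrealizable event system therefore detects a single edge.

**Theorem 7 (identifiability).** *Let $G$ and $G'$ be directed graphs on $V$.*

*(a) If $\mathcal C(G)=\mathcal C(G')$, then the graphs have the same blind vertices and the same fed blind vertices. Each fed blind vertex has the same parents in both.*

*(b) Suppose no vertex of $G$ has all other vertices as parents. Then $\mathcal C(G)=\mathcal C(G')$ iff*

1. *$\mathrm{Fed}(G)=\mathrm{Fed}(G')$;*
2. *each fed vertex has the same parents in both graphs; and*
3. *the dags induced on the remaining vertices are Markov equivalent.*

Thus, under the hypothesis of (b), all ambiguity lies in the acyclic part that no feedback reaches. If every vertex has both a parent and a non-parent, then $\mathcal C(G)$ determines $G$.

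**Example 3.** No directed cycle of length at least three is equivalent to any other graph. Nor can a chain hanging below such a cycle be rewired without changing the class. △

## 5 Discussion and Conclusions

We have classified all directed graphs by the complexity of QIM-compatibility, and we have characterized equivalence for graphs in which each vertex has a non-parent. In the acyclic case, testing is easy and structure is only partly identifiable. With feedback, testing is as hard as real algebra and the affected structure is fully identifiable.

The results have limits. They concern the semantics of [16], in which equations may have several solutions and the choice among them may depend on all the noise. They make no claim about uniquely solvable models. Identifiability here means that two classes differ, not that every distribution in one class lies outside the other. Our hard instances use growing ranges and exponentially small probabilities, so they do not rule out efficient approximate tests.

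Two classification problems remain open. Theorem 7 does not determine which edges between non-blind vertices are identifiable. We also do not have an analogue of Theorem 2 for arbitrary hypergraphs.

## A Proofs

Identities and inclusions involving events are meant almost surely.

### A.1 Results on Witnesses

**Proof of Lemma 1.** The event $X=x$ is contained in $\bigcap_aE_a(x)$, an intersection of independent events. This gives the inequality in (b). If the two events have the same probability, they coincide, which gives the equality.

For (a), let $p_a(t\mid s)=\Pr(f_a(s,U_a)=t)$. The containment gives $\mu(x)\le\prod_ap_a(x[T_a]\mid x[S_a])$. Hence
$$0\le \mathbb E_\nu\log\frac{\prod_ap_a(T_a\mid S_a)}{\prod_a\nu(T_a\mid S_a)}=-\sum_a\mathbb E_{s\sim\nu(S_a)}D\big(\nu(\cdot\mid s)\,\big\|\,p_a(\cdot\mid s)\big).$$
Relative entropy is nonnegative, so every term vanishes. ∎

**Proof of Proposition 3.** Let $n=|\operatorname{supp}\mu|$. We first shrink the noise, following [18]. In a witness, $\mu$ is a convex combination of the conditional laws of $X$ given $U_a$. By Carathéodory's theorem, we can reweight $U_a$ so that it takes at most $n$ values, keeping both $\mu$ and the conditional law of everything else given $U_a$. The noise variables remain independent and the equations still hold. Do this for each $a$ in turn.

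Compatibility is now equivalent to the existence of distributions $P_a$ on $[n]$, and a distribution $\bar\mu$ on $\operatorname{supp}\mu\times[n]^{\mathcal A}$, such that:

- the two marginals of $\bar\mu$ are $\mu$ and $\prod_aP_a$;
- $\bar\mu(x,U_a=j)\,\bar\mu(x',U_a=j)=0$ for all $a$ and $j$, whenever $x,x'$ agree on $S_a$ but not on $T_a$.

For fixed $\mathcal A$, this is an existential sentence of polynomial size. ∎

### A.2 Results on Event Systems

**Proof of Proposition 5.**

*Rewriting $\Phi$.* Add a variable constrained to equal 1. Then divide all variables by 20, so that they range over $[\frac1{40},\frac1{10}]$. The range constraints and the equations $x=1$ and $x+y=z$ are linear. Each equation $xy=1$ becomes two inequalities of the form $ac\le bd$ between variables.

For each such inequality, introduce a *gadget* of four new variables, with linear equations
$$y=\tfrac12-a,\qquad z=a+b,\qquad y'=\tfrac12-c,\qquad z'=c+d.$$
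Call $(y,z)$ and $(y',z')$ its *halves*. Since $ac\le bd$ iff $\frac a{a+b}+\frac c{c+d}\le1$, the inequality is equivalent to
$$\exists\,p,p'\ge0:\qquad p+p'\le1,\qquad y+pz\ge\tfrac12,\qquad y'+p'z'\ge\tfrac12.\tag{1}$$

Write each linear equation as two inequalities. In every linear inequality, replace each occurrence of a variable $x$ by a fresh copy $x^*$. Then add the constraints $x+(1-x^*)\ge1$ and $(1-x)+x^*\ge1$.

Call $x$ and $1-x$ *opposite literals*. Every linear constraint now says that the literals in some set $S$, with $|S|\le3$, sum to at least a constant $c_S\in[\frac1{40},2]$. To each half $(y,z)$, attach the further literal sets $\{y\}$ and $\{y,z\}$.

Any two of all these sets share at most one variable, except the two sets that tie a copy to its original, which have no common literal. Therefore
$$\text{two sets that contain opposite literals have no literal in common.}\tag{2}$$
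Add unused variables so that the variables are $x_1,\dots,x_n$ with $n\ge7$.

*The system.* The first player has the following names:

- a *block* $K_i$ for each variable, with lower bound $1/n$;
- the set $S$ of each linear constraint, with lower bound $c_S/n$;
- the sets $\{y\}$ and $\{y,z\}$ of each half, with lower bound $1/(40n)$.

Distinct blocks conflict. A set conflicts with the block of each variable it does not mention. Two sets conflict if they contain opposite literals.

The second player has one name $g$ for each half, with lower bound $\frac15$. The two names $g,g'$ of a gadget conflict. For each half, put
$$m(\{y\},\top)=\frac2{5n},\qquad m(\{y,z\},g)=\frac1{10n}.$$
The remaining mass goes to $(\top,\top)$.

*From a solution to a realization.* Let $\omega_1=(I,\xi)$ be uniform on $[n]\times[0,1]$, and let $[K_i]=\{I=i\}$. Represent the literal $x_i$ by the event $\{I=i,\ \xi<x_i\}$, and the literal $1-x_i$ by the rest of $[K_i]$. Let $[S]$ be the union of the events of the literals in $S$. The lower bounds hold, and the conflicts hold by (2).

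For each gadget, let $[g],[g']$ be disjoint events, independent of $\omega_1$, with probabilities $p=\frac a{a+b}$ and $p'=\frac c{c+d}$. Both are at least $\frac15$.

For a half $(y,z)$, consider the region $R=[y]\cup([z]\cap[g])$, where $[y]$ and $[z]$ are the events of these literals. It has probability $(y+pz)/n=\frac1{2n}$. Also,
$$\Pr([z]\cap[g])=\frac an\le\frac1{10n}\le\frac{p(y+z)}n=\Pr(R\cap[g]).$$
So some event of probability $\frac1{10n}$ lies between $[z]\cap[g]$ and $R\cap[g]$. Give it the type $(\{y,z\},g)$, and give the rest of $R$ the type $(\{y\},\top)$. The regions of different halves lie in different blocks. Give everything else the type $(\top,\top)$.

*From a realization to a solution.* The blocks partition the space into events of probability $1/n$. Let $P_i$ be the part of $[K_i]$ covered by sets containing the literal $x_i$, and define $x_i=n\Pr(P_i)\in[0,1]$.

By the conflicts, $[S]\cap[K_i]$ lies in $P_i$ if $x_i\in S$, lies in $[K_i]\setminus P_i$ if $1-x_i\in S$, and is null otherwise. So $n\Pr[S]$ is at most the sum of the literals in $S$, and the linear constraints hold.

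The two types of a half have total probability $\frac1{2n}$, and either one implies $P_y\cup(P_z\cap[g])$. By independence, $y+\Pr[g]\,z\ge\frac12$. Since $[g]$ and $[g']$ are disjoint, (1) holds. ∎

We record two features of this proof for later use.

- **(P1)** In the realization built from a solution, each event of the first player has probability at most $3/n<\frac12$.
- **(P2)** The last direction does not use the second player's lower bounds. It yields a rational solution if the probabilities in the realization are rational.

**Lemma 8 (splitting).** *Let $L$ be an integer with $L\ge1/\ell(e)$ for all $e$. Form $\Sigma^L$ by replacing each name with $L$ copies, which inherit its lower bound and conflicts, and dividing the mass of each type equally among its copies. If $\Sigma$ is realizable, then $\Sigma^L$ is exactly realizable. Any realization of $\Sigma^L$ gives one of $\Sigma$.*

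*Proof.* Given a realization of $\Sigma$, append to each $\omega_v$ a fresh uniform variable $\xi_v$ on the circle $[0,1)$. For $0\le j<L$, let the $j$th copy of $e\in\mathcal E_v$ occur when $[e]$ occurs and $\xi_v$ lies in the arc that starts at $j/L$ and has length $\ell(e)/\Pr[e]$. This copy has probability $\ell(e)$. The arc has length at least $1/L$, so the random type can use copy $\lfloor L\xi_v\rfloor$.

Conversely, let $[e]$ be the union of its copies. ∎

### A.3 Proof of the Simulation Theorem

Number the players $0,\dots,k-1$. For each conflict $\{e,e'\}$, add to the same player a name $e''$ with $\ell(e'')=1-\ell(e)-\ell(e')\in(0,1)$. Any exact realization extends by letting $[e'']$ be the complement of $[e]\cup[e']$. From now on $\mathcal T$ includes the new names, and $m$ is extended by zero.

Write $\top$ also for the type $(\top,\dots,\top)$. Write $\langle e\rangle$ for the type with $e$ in its player's position and $\top$ elsewhere. Put $\ell(\top)=1$, $\pi_e(1)=\ell(e)$, and $\pi_e(0)=1-\ell(e)$. Let $t=|\mathcal T|$ and $M=t+1$, and identify $\mathcal T$ with the nonzero elements of $\mathbb Z_M$.

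**Tests.** A test is a set of pairs $(\tau,\beta)\in\mathcal T\times\{0,1\}$. Player $v$ has two kinds of tests:

- for each type $\tau$, a *link test*, which is $\{(\tau,1),(\langle\tau_v\rangle,0)\}$ if $\tau_v\ne\top$, and $\{(\tau,1)\}$ if $\tau_v=\top$;
- for each of its conflicts, a *conflict test* $\{(\langle e\rangle,1),(\langle e'\rangle,1),(\langle e''\rangle,1)\}$.

Each test $\theta$ of $v$ satisfies $\sum_{(\tau,\beta)\in\theta}\pi_{\tau_v}(\beta)=1$. Number the tests of all players together as $1,\dots,N$, treating tests of different players as distinct.

**Weights.** Let $D$ be the product of the denominators of the numbers $\ell(e)$. Put $\Lambda=(MD)^k$ and $Q=t\Lambda+2$. Let $\gamma_v$ be the distribution on $\{0,\dots,N\}$ with
$$\gamma_v(j)\propto Q^{\,j(N+1)^v}.$$
The variable $s_v$ is a triple $(r_v,h_v,b_v)\in\mathbb Z_M\times\{0,\dots,N\}\times\{0,1\}$. For an outcome $x=(\tau,r,h,b)$, define
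$$q_v(x)=\frac{\gamma_v(h_v)\,\pi_{\tau_v}(b_v)}M,\qquad q(x)=\prod_vq_v(x).$$
We consider only outcomes with $q(x)>0$.

**The distribution.** Call $(r,h)$ the *cell* of $x$. We define $\mu_\Sigma$ cell by cell. Outcomes not listed get mass zero.

1. If $\sum_vr_v\ne0$, each outcome with $\tau=\sum_vr_v$ gets mass $q(x)$.
2. If test number $\eta$ is the test $\theta$ of player $v$, its cell has $r=0$, $h_{\sigma(v)}=\eta$, and all other $h_w=0$. In this cell, each outcome with $(\tau,b_v)\in\theta$ gets mass $q(x)$.
3. In the *work cell* $r=0$, $h=0$, the outcome $(\tau,0,0,\mathbf 1)$ gets mass $\kappa\,m(\tau)$, where $\kappa=\prod_v(\gamma_v(0)/M)$.
4. In every other cell, the outcome $(\top,r,h,\mathbf 1)$ gets mass $q(x)$.

Each cell has total mass $\prod_v(\gamma_v(h_v)/M)$, so $\mu_\Sigma$ is a probability distribution. As $k$ is fixed, there are polynomially many outcomes, and each mass has polynomially many bits.

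**Part (a).** Take an exact realization. Draw all the $r_v$ uniformly and all the $h_v\sim\gamma_v$, independently of each other and of the realization. Put $U_v=(r_v,h_v,\omega_v)$.

Choose $\tau$ according to the cell. In cases 1 and 4 it is prescribed. In case 2, exactly one pair $(\tau,\beta)\in\theta$ has $\mathbb 1_{[\tau_v]}=\beta$, and we take its type. In case 3 we take the random type of the realization. Finally, set $b_w=\mathbb 1_{[\tau_w]}$ for every $w$.

A listed outcome outside the work cell occurs iff its cell is drawn and $\mathbb 1_{[\tau_w]}=b_w$ for all $w$. This has probability $q(x)$. The work cell also receives the right masses. Each $s_v$ is a function of $(\tau,U_v)$, and of $U_v$ alone if $v$ is inactive.

**Part (c).** For each $\eta\in\{0,\dots,N\}$, choose a separate family of events $[e]_\eta$, for $e\in\mathcal E_v$, with probabilities $\ell(e)$. If $\eta$ numbers a conflict test, choose the family so that the three events of that test form a partition. Let $\omega_v$ record all these families.

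Proceed as in (a), using the family $\eta=h_{\sigma(v)}$ in the cell $(r,h)$, and the type $\top$ in the work cell. The same computation applies in each cell, and $s_v$ is a function of $(\tau,s_{\sigma(v)},U_v)$.

**Part (b).** Fix a witness. The event $E_v(x)$ does not depend on the coordinate $s_{\sigma(v)}$ of $x$.

*Step 1: pinning.* Let $\nu(x)=Mq(x)/t$ on the outcomes of case 1. Under $\nu$ and given $\tau$, the variables $s_w$ with $w\ne\sigma(v)$ are independent with laws $q_w$, because $r_{\sigma(v)}$ absorbs the constraint $\sum_wr_w=\tau$. So the conditional of $\nu$ along the hyperarc into $s_v$ is $q_v$, and every input of positive weight has positive $\nu$-probability. Lemma 1 gives $\Pr(E_v(x))=q_v(x)$ for every outcome with $q(x)>0$. It also gives, for $x\in\operatorname{supp}\mu_\Sigma$,
$$\Pr(X=x\mid U_v)\le\mathbb 1_{E_v(x)}\prod_{w\ne v}q_w(x),\quad\text{with equality outside the work cell.}\tag{3}$$

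*Step 2: separating scales.* Fix $v$. For $\mathbf j\in\{0,\dots,N\}^{B\setminus\{v\}}$, put $\gamma(\mathbf j)=\prod_{w\ne v}\gamma_w(j_w)$, and define the random variable $n_{\mathbf j}$ by
$$\Pr(h_{B\setminus\{v\}}=\mathbf j\mid U_v)=\gamma(\mathbf j)\,n_{\mathbf j}.$$
Then $\sum_{\mathbf j}\gamma(\mathbf j)(n_{\mathbf j}-1)=0$.

Given $\tau$ and $s_{B\setminus\{v\}}$, only one value of $s_v$ makes $E_v(x)$ occur. So (3) gives $0\le n_{\mathbf j}\le t$. For $\mathbf j\ne0$ the work cell is not involved, and
$$n_{\mathbf j}=\sum_{\substack{x\in\operatorname{supp}\mu_\Sigma\\ h_{B\setminus\{v\}}=\mathbf j}}\mathbb 1_{E_v(x)}\prod_{w\ne v}\frac{\pi_{\tau_w}(b_w)}M.\tag{4}$$
This is an integer multiple of $1/\Lambda$.

The weights $\gamma(\mathbf j)$ are proportional to distinct integer powers of $Q$, and $\gamma(0)$ is the smallest. Suppose $n_{\mathbf j}\ne1$ for some $\mathbf j\ne0$, and take the heaviest such $\mathbf j$. Its term in the vanishing sum has absolute value at least $\gamma(\mathbf j)/\Lambda$. The lighter terms total at most $\gamma(\mathbf j)\,t/(Q-1)<\gamma(\mathbf j)/\Lambda$ in absolute value. This is a contradiction, so $n_{\mathbf j}=1$ for all $\mathbf j\ne0$.

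*Step 3: the tests hold.* Let test number $\eta$ be the test $\theta$ of $v$. Let $\mathbf j$ equal $\eta$ at $\sigma(v)$ and zero elsewhere. Among the cells that enter (4), only the cell of $\theta$ falls under case 2 or 3.

First compute what (4) would be if that cell were treated by case 4. Fix $\tau$, the bit $b_{\sigma(v)}$, and the values $s_w$ for $w\notin\{v,\sigma(v)\}$. The response of $v$ is a single value $s_v$, which has positive weight by Step 1. Exactly one value of $r_{\sigma(v)}$ then gives $\sum_wr_w=\tau$. For the type $\top$, one further value gives $\sum_wr_w=0$. So the type $\top$ contributes $2/M$, every other type contributes $1/M$, and the total is $(t+1)/M=1$.

The true value of (4) is also 1, by Step 2. Hence the outcomes of the test contribute exactly as much as the single outcome they replace. Define
$$C_v=E_v(\top,0,0,\mathbf 1),\qquad \varphi_{\tau,\beta}=\sum_{b:\,b_v=\beta}\mathbb 1_{E_v(\tau,0,0,b)}\prod_{w\ne v}\pi_{\tau_w}(b_w).$$
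Since $E_v$ ignores $h_{\sigma(v)}$, cancelling the factor $M^{1-k}$ gives
$$\sum_{(\tau,\beta)\in\theta}\varphi_{\tau,\beta}=\mathbb 1_{C_v}\qquad\text{for every test $\theta$ of $v$.}\tag{5}$$

*Step 4: the realization.* For $e\in\mathcal E_v$, let $[e]=E_v(\langle e\rangle,0,0,\mathbf 1)$. Then $\varphi_{\langle e\rangle,1}=\mathbb 1_{[e]}$, and $\Pr[e]=\ell(e)\Pr(C_v)$ by Step 1.

If $\tau_v=e$, the link tests of $\tau$ and of $\langle e\rangle$ have the same second pair. So (5) gives $\varphi_{\tau,1}=\mathbb 1_{[e]}\le\mathbb 1_{C_v}$. If $\tau_v=\top$, it gives $\varphi_{\tau,1}=\mathbb 1_{C_v}$. The indicator of $E_v(\tau,0,0,\mathbf 1)$ has a positive coefficient in $\varphi_{\tau,1}$. Hence this event lies in $C_v$, and also in $[\tau_v]$ when $\tau_v\ne\top$. The conflict tests show that conflicting events are disjoint.

Let $C=\bigcap_vC_v$. The event that $X$ is in the work cell is contained in $C$, and both have probability $\kappa$, so they coincide. Condition on $C$. The $U_v$ remain independent, each $[e]$ has probability $\ell(e)$, the type $\tau$ has law $m$, and $[\tau_v]$ occurs for every $v$. This is an exact realization, with $\omega_v=U_v$. ∎

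### A.4 Complexity Results of Section 3

We first place $\mu_\Sigma$ on a graph. Let $B=\mathrm{Blind}(G)$, and let $\sigma(v)\in B$ be a non-parent of $v$ for each $v\in B$. For nonempty $Z\subseteq V$, let $\mu_\Sigma^Z$ be the distribution in which $X_v$ consists of $\tau$ if $v\in Z$, together with $s_v$ if $v\in B$. All other vertices are constant.

The parents of $v\in B$ hold nothing beyond $\tau$ and $s_{B\setminus\{v,\sigma(v)\}}$. So Theorem 6(b) gives
$$\mu_\Sigma^Z\in\mathcal C(G)\ \Longrightarrow\ \Sigma\text{ has an exact realization.}\tag{6}$$

**Proof of Theorem 2(a).** No vertex of $B$ is fed, so $G[B]$ is acyclic. The deletion procedure of Section 2, read backwards, orders $V\setminus B$ so that each vertex has all of $B$ and all earlier vertices as parents. A parent of $v\in B$ outside $B$ would thus form a 2-cycle with $v$, making $v$ fed. So $B$ contains all parents of its members.

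If $\mu\in\mathcal C(G)$, restricting the witness to $B$ and applying Fact A gives the independencies of $G[B]$. Conversely, suppose these hold. Then $\mu$ factorizes along the dag $G_0\subseteq G$ obtained from $G[B]$ by appending the other vertices in the above order, each with all its predecessors as parents. So $\mu\in\mathcal C(G_0)\subseteq\mathcal C(G)$. The factorization can be checked in polynomial time. ∎

**Proof of Theorem 2(b).** A dag has no fed vertex, so the first claim follows from Theorem 7(a), proved independently in Section A.5. Membership in $\exists\mathbb R$ is Proposition 3. For hardness, let $\Phi$ be an instance of ETR-INV.

*Case 1: at least two vertices are fed and blind.* Let two of them be the players of $\Sigma_\Phi$, and let the other blind vertices be inactive players. Put $\Sigma=\Sigma_\Phi^L$ with $L=40n$, and $Z=\mathrm{Fed}(G)$.

If $\Phi$ has a solution, then $\Sigma$ has an exact realization, by Proposition 5 and Lemma 8. Every vertex of $Z$ can copy $\tau$ from a parent, and both active players are in $Z$. So Theorem 6(a) gives $\mu_\Sigma^Z\in\mathcal C(G)$. The converse follows from (6), Lemma 8, and Proposition 5.

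*Case 2: exactly one vertex $v$ is fed and blind.* It has a fed parent $w$ and a blind non-parent $u$. The vertex $w$ is not blind, so $u$ and $v$ are parents of $w$. The vertex $u$ is not fed, so neither $v$ nor $w$ is a parent of $u$. Thus $G[\{u,v,w\}]$ is $u\to w\rightleftarrows v$. Make all other vertices constant.

Assign a *label* $\lambda(e)$ to $\top$ and to each name $e$ of the first player of $\Sigma_\Phi$. The names $\{y,z\}$ and $\{y',z'\}$ of a gadget share a label, and all other labels are distinct. The value of $X_w$ is such a name or $\top$. The value of $X_v$ is a label or a symbol $\mathrm{no}_e$. Let $X_u$ be uniform over the following *checks*, each of which specifies the conditional law of $(X_w,X_v)$.

- For each conflict $\{e,e'\}$ of the first player: $(e,\mathrm{no}_e)$ or $(e',\mathrm{no}_{e'})$, each with probability $\frac12$.
- For each name $e$ of the first player: $(e,\lambda(e))$ with probability $\ell(e)$, and otherwise $(\top,\lambda(\top))$.
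- One final check: $(\tau_1,\lambda(\tau_1))$ with $\tau\sim m$. Note that $\tau_1$ determines $\tau$ on the support of $m$.

Suppose $\Phi$ has a solution, and take the realization in (P1). Put $U_v=\omega_1$ and $U_w=\omega_2$, and draw $U_u=X_u$ independently. Vertex $v$ answers $e$ with $\lambda(e)$ if $[e]$ occurs, and with $\mathrm{no}_e$ otherwise. The check and the value of $X_v$ determine $X_w$, except for a shared label in the final check. There $w$ returns $\{y,z\}$ if $[g]$ occurs, and $\{y',z'\}$ otherwise.

It remains to select solutions of these equations with the required laws. In a conflict check this is possible because $[e]$ and $[e']$ are disjoint and have probability at most $\frac12$. In the check for $e$, use a subevent of $[e]$ of probability $\ell(e)$. In the final check, use the random type of the realization.

Conversely, take a witness. Since $X_u$ is a function of $U_u$, conditioning on a check does not change the law of $(U_v,U_w)$. Define
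$$[e]=\{f_v(e,U_v)=\lambda(e)\}.$$
For each half with name $g$, let $[g]$ be the event that $w$ returns $\{y,z\}$ when given the final check and the label of $\{y,z\}$. The two events $[g],[g']$ of a gadget are disjoint, being different responses to one input. The first two kinds of check give the conflicts and lower bounds of the first player. Conditioning on the final check gives the random type. By (P2), $\Phi$ has a solution. ∎

**Proof of Corollary 4.** Apply the reduction to the system $x=1$, $y+x=z$, $yz=1$. Its only solution in range has $y=(\sqrt5-1)/2$. In both cases above, the realization obtained from a witness is a conditional law of that witness. So a rational witness would give a rational solution, by (P2). ∎

### A.5 Identifiability Results of Section 4

**Proof of Theorem 7(a).** Assume $\mathcal C(G)=\mathcal C(G')$, and let $B=\mathrm{Blind}(G)$. By symmetry, it suffices to prove one inclusion at each step.

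*Blind vertices.* Suppose $B\not\subseteq\mathrm{Blind}(G')$. Then some $v\in B$ has all of $B\setminus\{v\}$ as parents in $G'$. Let the vertices of $B$ hold bits that are uniform subject to even parity, and let the other vertices be constant.

This distribution is compatible with $G'$: the other bits are noise, and $v$ computes its own. In $G$, each vertex of $B$ misses another bit, and so has one bit of entropy given its parents. The joint entropy is only $|B|-1$, which contradicts Fact B. Hence both graphs have the same blind set $B$.

*Fed blind vertices, and their parents outside $B$.* For $Z\subseteq V$, define $\rho_Z$ as follows. Each $v\in B$ holds an independent uniform bit $r_v$, and each vertex of $Z$ also holds the parity $\tau=\bigoplus_{v\in B}r_v$. We claim that, for either graph,
$$\rho_Z\text{ is compatible}\iff\text{every }v\in Z\cap B\text{ has a parent in }Z.\tag{7}$$

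($\Leftarrow$) Use the bits as noise. Vertices of $Z\cap B$ copy $\tau$ from a parent. Vertices of $Z\setminus B$ see all of $B$ and compute $\tau$.

($\Rightarrow$) The parity together with all but one of the bits is uniformly distributed. So each $v\in B$ has at least one bit of entropy given its parents. A vertex $v\in Z\cap B$ with no parent in $Z$ has two. The joint entropy is $|B|$, so Fact B rules out such a vertex.

Apply (7) with $Z=\{v,w\}$, where $v\in B$ and $w\notin B$. It shows that $w\to v$ is an edge of $G$ iff it is an edge of $G'$.

Next apply (7) with $Z=\mathrm{Fed}(G')$. It shows that every vertex of $Z\cap B$ has a $G$-parent in $Z$. Start at $v\in Z\cap B$ and follow such parents backwards. Either we stay in $B$ and close a cycle, or we reach a parent outside $B$, which forms a 2-cycle with its child. In both cases $v\in\mathrm{Fed}(G)$. So the graphs have the same fed blind vertices.

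*Parents inside $B$.* Suppose $v$ is fed and blind, and $z\in B$ is a parent of $v$ in $G'$ but not in $G$. Choose $\sigma$ for $G$ as in Section A.4, with $\sigma(v)=z$.

Let $\Sigma$ have $v$ as its only active player, with three pairwise conflicting names of lower bound $\frac25$, and with $m$ concentrated on $\top$. This system is not realizable. Take $Z=\mathrm{Fed}(G')$. Then $\mu_\Sigma^Z\notin\mathcal C(G)$, by (6).

In $G'$, every vertex of $Z$ can copy $\tau$ from a parent, and $v$ sees both $\tau$ and $s_z$. So $\mu_\Sigma^Z\in\mathcal C(G')$ by Theorem 6(c), a contradiction. ∎

**Proof of Theorem 7(b).** The hypothesis says that $\mathrm{Blind}(G)=V$. Let $W=V\setminus\mathrm{Fed}(G)$. The graph $G[W]$ is acyclic, and $W$ contains all parents of its members.

($\Rightarrow$) Conditions 1 and 2 follow from part (a). Making the fed vertices constant gives $\mathcal C(G[W])=\mathcal C(G'[W])$. By Fact A, this is condition 3.

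($\Leftarrow$) Take a witness for $\mu\in\mathcal C(G)$. The variables $X_W$ are a function of $U_W$, so they are independent of $U_{V\setminus W}$. Their law lies in $\mathcal C(G[W])=\mathcal C(G'[W])$.

Choose a witness $(X_W,U'_W)$ for $G'[W]$. Attach $U'_W$ to the original witness so that it is conditionally independent of everything else given $X_W$. Then $(X_W,U'_W)$ is independent of $U_{V\setminus W}$, so all the variables in $U'_W$ and $U_{V\setminus W}$ are mutually independent. Use the new equations on $W$ and the old equations elsewhere. By conditions 1 and 2, this is a witness for $G'$. The reverse inclusion is symmetric. ∎
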